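# The cohomology ring of a polyhedral product via a unitriangular matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahri, Bendersky, Cohen and Gitler described the cohomology ring of a polyhedral product (generalized moment-angle complex) in terms of smash polyhedral products and partial diagonals. Their proof rests on a homotopy splitting of the suspension. We show that the coordinate projections already induce an isomorphism of cellular chain complexes, because their matrix in the basis of cells is unitriangular. This proves the theorem for arbitrary based CW pairs with no splitting theorem. The version for generalized cohomology, and the splitting itself, follow in a few lines.

## 1. The theorem

Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$, that is, a family of subsets of $[m]$ that contains $\varnothing$ and is closed under taking subsets. For each $i\in[m]$, let $(X_i,A_i)$ be a CW pair whose base point $*$ is a $0$-cell of $A_i$. No connectivity or finiteness is assumed. Products carry the CW topology. We write $Y_+$ for $Y$ with a disjoint base point, and set $Y/\varnothing=Y_+$.

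For $I\subseteq[m]$ put
$$
Z_I=\Big\{x\in\prod_{i\in I}X_i \;:\; \{i\in I: x_i\notin A_i\}\in K\Big\},
\qquad
\widehat Z_I=Z_I\big/\{x: x_i=*\text{ for some }i\in I\}.
$$
Then $Z=Z_{[m]}$ is the polyhedral product $Z(K;(\underline X,\underline A))$, and $\widehat Z_I$ is the smash polyhedral product $\widehat Z(K_I;(\underline X,\underline A)_I)$ of the full subcomplex $K_I$. In particular $\widehat Z_\varnothing=S^0$.

Since $K$ is closed under subsets, forgetting coordinates sends $Z_I$ to $Z_J$ whenever $J\subseteq I$. This gives based maps, the *projections* and the *partial diagonals*:
$$
\begin{aligned}
p_I&:Z_+\to\widehat Z_I, & x&\mapsto[x|_I],\\
\Delta^{J,L}&:\widehat Z_{J\cup L}\to\widehat Z_J\wedge\widehat Z_L, & [x]&\mapsto[x|_J]\wedge[x|_L].
\end{aligned}
$$
The second map is well defined because a coordinate of $x$ equal to $*$ appears in $x|_J$ or in $x|_L$.

Let $E^*$ be singular cohomology with coefficients in a ring, or any other multiplicative cohomology theory. Thus $E^*(Z)=\widetilde E^*(Z_+)$. For $u\in\widetilde E^*(\widehat Z_J)$ and $v\in\widetilde E^*(\widehat Z_L)$, with external product $u\wedge v$, define
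$$
u*v=(\Delta^{J,L})^*(u\wedge v)\in\widetilde E^*(\widehat Z_{J\cup L}).
$$

**Theorem** (Bahri–Bendersky–Cohen–Gitler). *The map*
$$
\eta=\sum_I p_I^*:\ \bigoplus_{I\subseteq[m]}\widetilde E^*(\widehat Z_I)\longrightarrow E^*(Z)
$$
*is a ring isomorphism, where the source has the $*$-product and the target has the cup product.*

For singular cohomology this is [2, Theorem 1.4], the main theorem of that paper. The extension to other theories is [2, Remark 1.10]. We have made explicit that the summands are reduced groups and that $I=\varnothing$ supplies the unit.

## 2. Earlier proofs, and what is new

That $\eta$ preserves products is a one-line identity, observed in [2] and repeated in Step 1 below. The substance of the theorem is that $\eta$ is bijective. In [2] this is quoted from the splitting
$$
\Sigma Z\simeq\bigvee_{I\neq\varnothing}\Sigma\widehat Z_I. \tag{1}
$$
There are two main routes to (1).

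* The original proof [1] starts from the James–Milnor splitting of the suspension of a product. It applies this to each of the products whose union is $Z$, and glues the equivalences over the face poset of $K$ by a homotopy colimit argument. Hornslien [7] gives an $\infty$-categorical version.

* Iriye and Kishimoto [8, §§2 and 3.2], extending James's retractile argument, give the simplest earlier proof that I know. They filter $Z$ by the number of coordinates different from $*$ and split the suspended filtration by induction. At each stage they invert the equivalence from the previous stage to build a homotopy retraction, and then apply a splitting lemma for suspended cofibrations.

We replace (1) by the following statement. Write $C_*$ for integral cellular chains and $\widetilde C_*$ for cellular chains relative to the base point, so that $\widetilde C_*(Z_+)=C_*(Z)$.

**Proposition.** *The projections induce an isomorphism of chain complexes*
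$$
P=(p_{I\#})_I:\ C_*(Z)\longrightarrow\bigoplus_{I\subseteq[m]}\widetilde C_*(\widehat Z_I).
$$

The contribution of this note is this proposition for arbitrary pairs, with its proof by triangularity. I have not found that argument in the literature. It needs no suspension, homotopy, exact sequence or induction over spaces, and no boundary operator is computed.

Sorting cells by their support is an old idea. It underlies the filtration in [8] and the explicit cellular models for $(D^2,S^1)$, due to Baskakov, Buchstaber and Panov [3], and for $(D^1,S^0)$, due to Cai [4]. Choi, Kaji and Theriault [5] relate the latter model to (1). Zheng [9] uses chain-level methods to obtain a different description of the ring. The point here is that the supports alone prove the general theorem, with no knowledge of how the cells are attached.

Besides the usual cell structures on products and quotients, we use two textbook facts.

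* **(F1)** Cellular chains compute singular homology and cohomology, naturally with respect to cellular maps [6, §§2.2 and 3.1].
* **(F2)** A map of simply connected CW complexes that induces an isomorphism on integral homology is a homotopy equivalence [6, Corollary 4.33].

For singular cohomology only (F1) is needed.

## 3. The proof

### Step 1. The map $\eta$ preserves products

Let $\Delta:Z_+\to Z_+\wedge Z_+$ be the diagonal. Then
$$
\Delta^{J,L}\circ p_{J\cup L}=(p_J\wedge p_L)\circ\Delta,
$$
since both sides send $x$ to $[x|_J]\wedge[x|_L]$. Pulling back $u\wedge v$ gives $\eta(u*v)=\eta(u)\smile\eta(v)$. Also, $\eta$ sends $1\in\widetilde E^0(\widehat Z_\varnothing)$ to $1$.

It remains to show that $\eta$ is bijective. The ring axioms for $*$ then follow from those for $\smile$.

### Step 2. Proof of the Proposition

The open cells of $Z_I$ are the products $\prod_{i\in I}c_i$ of open cells $c_i\subseteq X_i$ such that $\{i\in I:c_i\not\subseteq A_i\}\in K$. Those with no factor equal to $*$ form a basis of $\widetilde C_*(\widehat Z_I)$. Forgetting factors and collapsing a subcomplex do not raise dimension. So each $p_I$ is cellular, and $P$ is a chain map.

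For a cell $c=c_1\times\dots\times c_m$ of $Z$, define its *support* $s(c)$ and a cell $\hat c$ of $\widehat Z_{s(c)}$ by
$$
s(c)=\{i:c_i\neq *\},\qquad \hat c=\prod_{i\in s(c)}c_i .
$$
Then $c\mapsto\hat c$ is a dimension-preserving bijection from the basis of $C_*(Z)$ to the basis of $\bigoplus_I\widetilde C_*(\widehat Z_I)$. Its inverse fills in the missing factors with $*$, which gives a cell of $Z$ because $*\in A_i$. Orient $\hat c$ in the same way as $c$.

There are three cases for the component $p_{I\#}(c)$.

* If $I\not\subseteq s(c)$, some coordinate in $I$ equals $*$ on the whole closure of $c$. So $p_I$ sends that closure to the base point, and $p_{I\#}(c)=0$.
* If $I=s(c)$, then $p_I$ carries the characteristic map of $c$ to that of $\hat c$. So $p_{I\#}(c)=\hat c$.
* If $I\subsetneq s(c)$, then $p_{I\#}(c)$, like every element of $\widetilde C_*(\widehat Z_I)$, is a finite integral combination of cells $\hat d$ with $s(d)=I$.

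Therefore
$$
P(c)=\hat c+\big(\text{a combination of cells }\hat d\text{ with }s(d)\subsetneq s(c)\big).
$$
Identify the two graded groups by $c\leftrightarrow\hat c$. Then $P=1+N$, where $N$ strictly lowers the size of the support. Hence $N^{m+1}=0$, and $P$ has the inverse $\sum_{k=0}^m(-N)^k$. A bijective chain map is an isomorphism of chain complexes. ∎

### Step 3. The map $\eta$ is bijective

*Singular cohomology with coefficients in $R$.* Apply $\operatorname{Hom}(-,R)$ to the isomorphism $P$ and take cohomology. By (F1), the resulting isomorphism is $\sum_I p_I^*=\eta$.

*An arbitrary theory.* Add the maps $\Sigma^2p_I$, using a suspension coordinate, to obtain
$$
f:\Sigma^2(Z_+)\longrightarrow\bigvee_{I\subseteq[m]}\Sigma^2\widehat Z_I .
$$
A sum of maps induces the sum of the induced homomorphisms. So, up to the suspension isomorphisms, $f$ induces $H_*(P)$ on reduced integral homology and $\eta$ on $\widetilde E^*$. The former is an isomorphism by the Proposition. Both spaces are simply connected, since each has one $0$-cell and no $1$-cells. By (F2), $f$ is a homotopy equivalence, so $\eta$ is bijective.

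This completes the proof of the Theorem. ∎

## 4. Remarks

Nothing in this section is needed for the proof above.

**The off-diagonal terms.** If $*$ is the only $0$-cell of each $X_i$, then deleting a factor in the support lowers the dimension of a cell. In that case $N=0$ and $P$ is the identity matrix.

In general $N\ne0$. For example, let $K$ be two disjoint vertices and let $(X_i,A_i)=([0,1],\{0,1\})$, with base point $0$ and open edge $e$. Then $Z$ is the boundary of a square, and
$$
P(e\times 1)=\widehat{e\times 1}+\widehat{e\times 0}.
$$
Triangularity makes it unnecessary to compute such terms.

**The splitting is a corollary.** The map $P$ sends the vertex $(*,\dots,*)$ to the generator of the summand $I=\varnothing$. It therefore induces an isomorphism $\widetilde C_*(Z)\cong\bigoplus_{I\neq\varnothing}\widetilde C_*(\widehat Z_I)$.

Suppose, as in [1, Theorem 2.10], that all $X_i$ and $A_i$ are connected. Then $Z$ and the $\widehat Z_I$ with $I\neq\varnothing$ are connected, so their suspensions are simply connected. By (F2), the sum of the suspended projections $\Sigma Z\to\Sigma\widehat Z_I$ is a homotopy equivalence. This is (1), so the input of the original proof becomes a consequence of the Proposition.

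**Avoiding (F2).** For an arbitrary theory, bijectivity can also be derived from the axioms alone. The following variant of the retractile argument treats one coordinate at a time, so that every retraction exists without suspending.

For $I\subseteq S\subseteq[m]$ let
$$
Q(I,S)=Z_S\big/\{x:x_i=*\text{ for some }i\in I\}.
$$
We claim that the maps $[x]\mapsto[x|_J]$ induce an isomorphism
$$
\bigoplus_{I\subseteq J\subseteq S}\widetilde E^*(\widehat Z_J)\longrightarrow\widetilde E^*(Q(I,S)).
$$
If $I=S$, this map is the identity. Otherwise choose $k\in S\setminus I$. Setting $x_k=*$ embeds $Q(I,S\setminus\{k\})$ as a subcomplex of $Q(I,S)$, with quotient $Q(I\cup\{k\},S)$. Forgetting $x_k$ is a retraction onto this subcomplex. So the long exact sequence splits, and the retraction and the quotient map induce an isomorphism
$$
\widetilde E^*\big(Q(I,S\setminus\{k\})\big)\oplus\widetilde E^*\big(Q(I\cup\{k\},S)\big)\cong\widetilde E^*(Q(I,S)).
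$$
By induction on $|S\setminus I|$, the first summand accounts for the sets $J$ with $k\notin J$, and the second for those with $k\in J$. This proves the claim. For $I=\varnothing$ and $S=[m]$, the map in the claim is $\eta$.
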